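\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbW}{\mathbb{W}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\mfS}{\mathfrak{S}}
\newcommand{\mfT}{\mathfrak{T}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\cals}{\mathcal{S}}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\sfz}{\mathsf{z}}
\newcommand{\sfx}{\mathsf{x}}
\newcommand{\tti}{\mathtt{i}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Asymptotic expansion of Skorohod integrals\\ by a compactness argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\it Summary}\quad
A short proof is given of the theorem of Nualart and Yoshida on the expansion of $E[f(Z_n,X_n)]$, uniform over measurable functions $f$ of polynomial growth. Here $Z_n$ is a perturbed Skorohod integral with a mixed normal limit and $X_n$ is a reference variable. The correction term is identified at a fixed frequency, where no non-degeneracy is needed. A first-order interpolation formula shows that the rescaled error is bounded in the space of functions of bounded variation, and compactness does the rest. One inequality between Malliavin covariance matrices gives non-degeneracy along the whole interpolation. We work under a single condition that is weaker than both of the original ones and whose order of differentiability does not depend on the dimension.

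\section{Introduction}

An Edgeworth expansion adds a correction term to a limit theorem. To approximate probabilities with it, one has to validate it for test functions that are merely measurable. For Wiener functionals with a Gaussian limit, several results of this kind are available. Tudor and Yoshida \cite{TY} obtained expansions of arbitrary order by interpolating characteristic functions. Mansanarez, Poly and Swan \cite{MPS} proved expansions in total variation on a fixed Wiener chaos, and Mansanarez \cite{Man} extended them to finite sums of chaoses.

In the statistics of high frequency data the limit is usually mixed normal. Yoshida \cite{Y13} treated continuous martingales with such a limit and expressed the correction by random symbols. Nourdin, Nualart and Peccati \cite{NNP} estimated the rate of stable convergence of Skorohod integrals by interpolation. Nualart and Yoshida \cite{NY} brought these two methods together and obtained an expansion for Skorohod integrals. It was applied by Yoshida \cite{Y21} to variations with anticipative weights, and by Yamagishi and Yoshida \cite{YY} and Yamagishi \cite{Yam} to equations driven by a fractional Brownian motion. These papers use the theorem as a tool, and we know of no proof other than the original one.

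The main theorem of \cite{NY}, Theorem 7.6 there, states that
\[
E[f(Z_n,X_n)]=\int f(z,x)\,p_n(z,x)\,dz\,dx+o(r_n)
\]
uniformly over measurable $f$ with a given polynomial bound. The function $p_n$ is the limit density plus a correction of order $r_n$, and either of two conditions, $[C]$ or $[C^\natural]$, is assumed. The original proof truncates a second-order interpolation formula and estimates its remainder over a growing range of frequencies. The principal remainder has 24 terms, which require up to $m+6$ integrations by parts in dimension $m$. The interpolation interval is cut in two, with a different non-degeneracy argument on each part, and the cut depends on which condition is assumed.

Our purpose is to prove this theorem without those estimates. Let $\nu_n$ be the difference between the law of $(Z_n,X_n)$ and the limit law, truncated and divided by $r_n$. We show separately that the Fourier transform of $\nu_n$ converges and that the sequence $(\nu_n)$ is relatively compact in total variation. The first fact is a short computation at a fixed frequency. The second asks only for boundedness, so the first-order formula and four integrations by parts suffice. The interval need not be cut, because the interpolating variable is, up to a random factor, at least as non-degenerate as a small perturbation of its endpoint (Lemma \ref{lem:compare}).

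The setting, the random symbols, the use of a truncation and the formula of Lemma \ref{lem:interp} come from \cite{NY}, and the interpolation goes back to \cite{NNP}. Adding a Gaussian variable and differentiating in its direction is a familiar device; see Bally and Talay \cite{BT}. Localized integration by parts followed by smoothing is the usual way to pass from weak convergence to total variation; see Nourdin and Poly \cite{NP} and Bally, Caramellino and Poly \cite{BCP}. The quantitative bounds of \cite{BCP} lose a small power of the rate, which we cannot afford. We therefore apply the classical compactness of functions of bounded variation \cite{AFP} to the rescaled error itself. This step and Lemma \ref{lem:compare} are the sources of the simplification. No result of \cite{NY} is used without proof, and only basic facts of the Malliavin calculus are quoted.

Section \ref{sec:interp} states our condition and expands the characteristic function. Section \ref{sec:nondeg} treats non-degeneracy and integration by parts. In Section \ref{sec:meas} we check that $[C]$ and $[C^\natural]$ each imply our condition, and we prove the theorem. The examples of \cite{NY} and its separate result for differentiable $f$ are not revisited.

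\section{First-order interpolation formula}\label{sec:interp}

\subsection{Perturbed Skorohod integrals and random symbols}

Let $\bbW$ be an isonormal Gaussian process over a real separable Hilbert space $\HH$, defined on $(\Omega,\calf,P)$. The derivative $D$, the divergence $\delta$, the norms $\|\cdot\|_{k,p}$ and the spaces $\bbD^{k,\infty}=\bigcap_{p>1}\bbD^{k,p}$ are those of Nualart \cite{Nua}. Euclidean and Hilbert--Schmidt norms are denoted by $|\cdot|$. For a random vector $F$ we put $\sigma_F=(\langle DF^i,DF^j\rangle)_{i,j}$ and $\Delta_F=\det\sigma_F$.

We write $A_n=O_k(\ep_n)$ if $\|A_n\|_{k,p}=O(\ep_n)$ for every $p>1$, and we define $o_k(\ep_n)$ in the same way. The case $k=0$ refers to the $L^p$ norms. If $A_n$ also depends on $\theta\in[0,1]$, the estimate is understood to be uniform in $\theta$. The following standard facts will be used.
\begin{description}
\item[(M1)] Products of $O_k(1)$ variables are $O_k(1)$, and $O_k(1)\,o_k(1)=o_k(1)$. A smooth function with bounded derivatives maps $O_k(1)$ to $O_k(1)$. If positive definite matrices satisfy $A_n=O_k(1)$ and $A_n^{-1}=O_0(1)$, then $A_n^{-1}$ and $A_n^{1/2}$ are $O_k(1)$. These follow from H\"older's inequality and the chain rule, since the derivatives of $A\mapsto A^{-1}$ and $A\mapsto A^{1/2}$ are bounded by constants times powers of $|A^{-1}|$.
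\item[(M2)] For $k\geq1$, $D$ and $\delta$ map $O_k(1)$ to $O_{k-1}(1)$. For $A\in\bbD^{1,\infty}$ and $h\in\bbD^{1,\infty}(\HH)$, we have $E[A\delta(h)]=E[\langle DA,h\rangle]$ and $\delta(Ah)=A\delta(h)-\langle DA,h\rangle$ \cite[Propositions 1.5.7 and 1.3.3]{Nua}.
\item[(M3)] If $A\in\bbD^{1,\infty}$, then $DA=0$ a.s.\ on $\{A=0\}$ \cite[Proposition 1.3.16]{Nua}.
\end{description}

Fix integers $d\geq1$ and $d_1\geq0$, and let $m=d+d_1$. Let $r_n>0$ tend to $0$; we may suppose $r_n\leq1$. Given $\HH\otimes\bbR^d$-valued variables $u_n$, we consider
\[
M_n=\delta(u_n),\qquad Z_n=M_n+W_n+r_nN_n,
\]
where $W_n$ and $N_n$ take values in $\bbR^d$, together with $\bbR^{d_1}$-valued reference variables $X_n$. The limit is described by random vectors $W_\infty$, $X_\infty$ and by a random positive definite $d\times d$ matrix $G$, denoted by $G_\infty$ in \cite{NY}. Identify $\bbR^d$ with $\bbR^d\times\{0\}\subset\bbR^m$ and put
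\[
V=(W_\infty,X_\infty),\qquad Y_n=\big(r_n^{-1}(W_n-W_\infty)+N_n,\ r_n^{-1}(X_n-X_\infty)\big).
\]
Then $(Z_n,X_n)=V+M_n+r_nY_n$.

The frequency variable is $\xi=(\sfz,\sfx)\in\bbR^d\times\bbR^{d_1}$. We write $V[\tti\xi]=\tti\,\xi\cdot V$, similarly for other vectors, and $G[(\tti\sfz)^{\otimes2}]=-\sfz\cdot G\sfz$. A \emph{random symbol} is a polynomial $\varsigma=\sum_\alpha c_\alpha(\tti\xi)^\alpha$ with random coefficients, and $\varsigma(\partial)$ stands for $\sum_\alpha c_\alpha\partial^\alpha$. Estimates for symbols are estimates for their coefficients. With the inner product extended bilinearly, define
\[
\Lambda\varsigma=\langle D\varsigma,u_n[\tti\sfz]\rangle .
\]
The operator $\Lambda$ depends on $n$ and raises the degree of a symbol by at most one. We need four symbols:
\begin{align*}
a_n&=r_n^{-1}\big(\Lambda M_n[\tti\sfz]-G[(\tti\sfz)^{\otimes2}]\big), & b_n&=r_n^{-1}\Lambda G[(\tti\sfz)^{\otimes2}],\\
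v_n&=r_n^{-1}\Lambda V[\tti\xi], & w_n&=Y_n[\tti\xi].
\end{align*}
In the terminology of \cite{NY}, $a_n$ is the quasi tangent, $b_n$ is the modified quasi torsion, and $\Lambda a_n+b_n=r_n^{-1}\Lambda^2M_n[\tti\sfz]$ is the quasi torsion. Let
\begin{equation}\label{eq:Sn}
S_n=\tfrac13(\Lambda a_n+b_n)+\tfrac12a_n+v_n+w_n+\Lambda w_n,
\qquad
\Psi=\exp\big(V[\tti\xi]+\tfrac12G[(\tti\sfz)^{\otimes2}]\big).
\end{equation}

The following condition is in force from here to the end of Section \ref{sec:nondeg}.
\begin{description}
\item[{$[E]$} (i)] $V$ and $G$ have entries in $\bbD^{5,\infty}$, $u_n=O_6(1)$, $Y_n=O_5(1)$, and $a_n,b_n,v_n$ are $O_4(1)$.
\item[\quad(ii)] $\Lambda^2a_n=o_0(1)$, and $\Lambda b_n,\Lambda v_n,\Lambda^2w_n$ are $o_1(1)$.
\item[\quad(iii)] There is a random symbol $\mfS$ with integrable coefficients such that $E[\Psi S_n]\to E[\Psi\mfS]$ for each $\xi\in\bbR^m$.
\item[\quad(iv)] $G^{-1}=O_0(1)$. Moreover, there are $\kappa>0$ and positive variables $s_n=O_4(1)$ with $s_n^{-1}=O_0(1)$ such that $P[\Delta_{V+M_n}<s_n]=O(r_n^{1+\kappa})$.
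\end{description}

\subsection{Expansion at a fixed frequency}

On an extension of the probability space, take $\zeta\sim N(0,I_d)$ independent of $\calf$. For $\theta\in[0,1]$, let
\[
F_\theta=V+\theta(M_n+r_nY_n)+\sqrt{1-\theta^2}\,G^{1/2}\zeta .
\]
The index $n$ is omitted from objects that carry the index $\theta$. Thus $F_1=(Z_n,X_n)$, while $F_0$ does not depend on $n$. For an integrable $\calf$-measurable variable $A$, integrating out $\zeta$ gives
\[
\varphi(\theta;A):=E\big[Ae^{\tti\xi\cdot F_\theta}\big]=E\big[Ae^{\lambda_\theta}\big],
\qquad
\lambda_\theta=V[\tti\xi]+\theta\big(M_n[\tti\sfz]+r_nw_n\big)+\tfrac12(1-\theta^2)G[(\tti\sfz)^{\otimes2}].
\]
Note that $|e^{\lambda_\theta}|\leq1$ and $e^{\lambda_0}=\Psi$. Define
\[
H_\theta=v_n+w_n+\theta(a_n+\Lambda w_n)+\tfrac12(1-\theta^2)b_n .
\]
This symbol has degree at most three, and $H_\theta=O_4(1)$ by $[E]$ (i).

\begin{lemma}\label{lem:interp}
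For every $\xi\in\bbR^m$ and every complex-valued functional $A\in\bbD^{1,\infty}$ of $\bbW$,
\begin{equation}\label{eq:interp}
\partial_\theta\varphi(\theta;A)=\varphi(\theta;\Lambda A)+r_n\,\varphi(\theta;H_\theta A).
\end{equation}
\end{lemma}

\begin{proof}
We have $\partial_\theta\lambda_\theta=M_n[\tti\sfz]+r_nw_n-\theta G[(\tti\sfz)^{\otimes2}]$. Since $M_n[\tti\sfz]=\delta(u_n[\tti\sfz])$, duality gives
\[
E\big[Ae^{\lambda_\theta}M_n[\tti\sfz]\big]=E\big[e^{\lambda_\theta}(\Lambda A+A\Lambda\lambda_\theta)\big].
\]
By the definitions of the four symbols, $\Lambda\lambda_\theta=\theta G[(\tti\sfz)^{\otimes2}]+r_n(H_\theta-w_n)$. Adding the terms, we obtain \eqref{eq:interp}.
\end{proof}

\begin{prop}\label{prop:pointwise}
For every $\xi\in\bbR^m$, \ $r_n^{-1}E\big[e^{\tti\xi\cdot F_1}-e^{\tti\xi\cdot F_0}\big]\to E[\Psi\mfS]$ as $n\to\infty$.
\end{prop}

\begin{proof}
By \eqref{eq:interp} with $A=1$, the left-hand side equals $\int_0^1\varphi(\theta;H_\theta)\,d\theta$. Conditions $[E]$ (i) and (ii) give
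\[
\Lambda H_\theta=\Lambda w_n+\theta\Lambda a_n+o_1(1),\qquad \Lambda^2H_\theta=o_0(1).
\]
Freeze $\theta$, and apply \eqref{eq:interp} in a new variable $t$, with $A=H_\theta$ and with $A=\Lambda H_\theta$. Uniformly in $t,\theta\in[0,1]$,
\[
\partial_t\varphi(t;H_\theta)=\varphi(t;\Lambda H_\theta)+O(r_n),\qquad \partial_t\varphi(t;\Lambda H_\theta)=o(1).
\]
Hence, uniformly in $\theta$,
\[
\varphi(\theta;H_\theta)=\varphi(0;H_\theta)+\theta\varphi(0;\Lambda H_\theta)+o(1)
=E\big[\Psi\,(H_\theta+\theta\Lambda w_n+\theta^2\Lambda a_n)\big]+o(1).
\]
Since $\int_0^1(H_\theta+\theta\Lambda w_n+\theta^2\Lambda a_n)\,d\theta=S_n$, the claim follows from $[E]$ (iii).
\end{proof}

\section{Non-degeneracy along the interpolation}\label{sec:nondeg}

The pair $(\bbW,\zeta)$ is an isonormal process over $\HH\oplus\bbR^d$. From now on the Malliavin calculus refers to this pair, which changes nothing for functionals of $\bbW$ alone. By (M1) and (M2), the variables $M_n$, $G^{1/2}\zeta$ and $F_\theta$ are $O_5(1)$. We compare $F_\theta$ with
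\[
U_\theta=V+M_n+\theta r_nY_n .
\]

\begin{lemma}\label{lem:compare}
Let $R_n=1+|G^{-1/2}|\big(|DM_n|+|D(G^{1/2}\zeta)|\big)$. Then $R_n=O_0(1)$, and $\sigma_{U_\theta}\leq R_n^2\,\sigma_{F_\theta}$ as quadratic forms for every $\theta\in[0,1]$.
\end{lemma}

\begin{proof}
The first assertion follows from $G^{-1}=O_0(1)$. Put $\tau=\sqrt{1-\theta^2}$, so that $1-\theta\leq\tau$. The $\bbR^d$-component of $D(\xi\cdot F_\theta)$ is $\tau G^{1/2}\sfz$, and therefore
\[
\tau|\sfz|\leq|G^{-1/2}|\,|D(\xi\cdot F_\theta)| .
\]
Since $\xi\cdot(U_\theta-F_\theta)=\sfz\cdot\big((1-\theta)M_n-\tau G^{1/2}\zeta\big)$, we obtain
\[
|D(\xi\cdot U_\theta)|\leq|D(\xi\cdot F_\theta)|+\tau|\sfz|\big(|DM_n|+|D(G^{1/2}\zeta)|\big)\leq R_n\,|D(\xi\cdot F_\theta)| .
\qedhere
\]
\end{proof}

Next we construct the truncation. Expanding the determinant, we find
\[
|\Delta_{U_\theta}-\Delta_{U_0}|\leq r_nK_n,\qquad K_n=C\big(1+|DU_0|^2+|DY_n|^2\big)^m=O_4(1),
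\]
with a constant $C$ depending only on $m$. Let
\[
\eta_n=\frac{\Delta_{U_0}-r_nK_n}{s_n},\qquad B_n=\{\eta_n<1/2\}.
\]
Then $\eta_n=O_4(1)$, and Lemma \ref{lem:compare} gives
\begin{equation}\label{eq:lower}
\Delta_{F_\theta}\geq R_n^{-2m}\Delta_{U_\theta}\geq R_n^{-2m}s_n\eta_n .
\end{equation}
By $[E]$ (iv) and Markov's inequality,
\[
P[B_n]\leq P[\Delta_{U_0}<s_n]+P[2r_nK_n/s_n>1]=O(r_n^{1+\kappa}).
\]
H\"older's inequality then yields
\begin{equation}\label{eq:bad}
E\big[|A|\,1_{B_n}\big]=o(r_n)\qquad\text{whenever } A=O_0(1).
\end{equation}

Choose $\psi,\chi\in C^\infty(\bbR;[0,1])$ such that $\psi=0$ on $(-\infty,\frac14]$, $\psi=1$ on $[\frac12,\infty)$, $\chi=1$ on $(-\infty,\frac18]$ and $\chi=0$ on $[\frac14,\infty)$. The variables $\psi_n=\psi(\eta_n)$ and $\chi_n=\chi(\eta_n)$ are $O_4(1)$ and do not involve $\zeta$. We have $\psi_n=1$ outside $B_n$, and $\chi\psi=\chi\psi'=0$. Let $\cals$ be the Schwartz space on $\bbR^m$.

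\begin{lemma}\label{lem:ibp}
Let $\alpha$ be a multi-index with $|\alpha|\leq4$. Suppose that $A=O_{|\alpha|}(1)$ and $\chi_nA=0$. Then there is a variable $T^\alpha A=O_0(1)$, vanishing a.s.\ on $\{A=0\}$, such that
\[
E\big[A\,\partial^\alpha f(F_\theta)\big]=E\big[f(F_\theta)\,T^\alpha A\big]\qquad(f\in\cals).
\]
\end{lemma}

\begin{proof}
Let $\Gamma=\sigma_{F_\theta}+\chi_nI_m$. On $\{\eta_n\leq\frac18\}$ we have $\det\Gamma\geq1$. Elsewhere $\det\Gamma\geq R_n^{-2m}s_n/8$ by \eqref{eq:lower}. Hence $\Gamma^{-1}=O_0(1)$ by Cramer's rule, and (M1) shows that
\[
h_j=\sum_l(\Gamma^{-1})_{jl}\,DF_\theta^l=O_4(1).
\]
On $\{A\neq0\}$ we have $\Gamma=\sigma_{F_\theta}$, and so $\partial_jf(F_\theta)=\langle D(f(F_\theta)),h_j\rangle$ there. By (M2),
\[
E\big[A\,\partial_jf(F_\theta)\big]=E\big[f(F_\theta)\,T_jA\big],\qquad T_jA=A\delta(h_j)-\langle DA,h_j\rangle .
\]
If $A=O_k(1)$ with $1\leq k\leq4$, then $T_jA=O_{k-1}(1)$. By (M3), $T_jA$ vanishes a.s.\ on $\{A=0\}$. In particular $\chi_nT_jA=0$, so the step can be repeated $|\alpha|$ times.
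\end{proof}

\section{Expansion for measurable test functions}\label{sec:meas}

\subsection{The conditions of Nualart and Yoshida}

Let $\ell=m+8$. In our notation, Condition $[C]$ of \cite{NY} reads as follows. We leave out some further differentiability that is required there of $G$, $V$ and the limit symbols, since we do not use it.
\begin{description}
\item[{$[C]$} (i)] $u_n\in\bbD^{\ell+1,\infty}(\HH\otimes\bbR^d)$, and the entries of $G,V,W_n,N_n,X_n$ are in $\bbD^{\ell,\infty}$.
\item[\quad(ii)] $u_n=O_\ell(1)$; $Y_n$ and $v_n$ are $O_{\ell-1}(1)$; $a_n$ and $b_n$ are $O_{\ell-2}(1)$. Moreover,
\[
\Lambda b_n=o_{\ell-1}(1),\quad \Lambda v_n=o_{\ell-2}(1),\quad \Lambda^2w_n=o_{\ell-2}(1),\quad \Lambda^2a_n=o_{\ell-3}(1).
\]
(In \cite{NY} the bounds involving $V$ and $Y_n$ are assumed separately for each of their constituents. We have added them up.)
\item[\quad(iii)] Write $S_n$ as the sum of eight symbols $\mfT_n$: the first two terms in \eqref{eq:Sn}, and the two parts of each of $v_n,w_n,\Lambda w_n$ that come from the $\bbR^d$- and $\bbR^{d_1}$-components of $V$ and $Y_n$. For each $\mfT_n$ there are symbols $\bar\mfT_n$ and $\mfT$ of the same degree such that $E[\Psi\mfT_n]=E[\Psi\bar\mfT_n]$ and $\bar\mfT_n\to\mfT$ in $L^p$ for some $p>1$. The sum of the eight limits is denoted by $\mfS$.
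\item[\quad(iv)] (a) $G^{-1}=O_0(1)$.

(b) There are $c$ with $0<|c|<1$, $\kappa>0$, and positive variables $s_n=O_{\ell-2}(1)$ with $s_n^{-1}=O_0(1)$, such that $P[\Delta_{V+cM_n}<s_n]=O(r_n^{1+\kappa})$.

(c) $\langle DM_n^i,DV^j\rangle=O_0(r_n^{\kappa_1})$ for all $i,j$ and some $\kappa_1>0$.
\end{description}
Condition $[C^\natural]$ differs from $[C]$ in three points. Each $o_k(1)$ in (ii) is strengthened to $O_k(r_n^\kappa)$ for some $\kappa>0$, (iv) (b) is assumed with $c=1$, and (iv) (c) is dropped.

\begin{lemma}\label{lem:reduce}
Each of $[C]$ and $[C^\natural]$ implies $[E]$, with the same symbol $\mfS$.
\end{lemma}

\begin{proof}
Since $\ell\geq9$ and $|\Psi|\leq1$, parts (i)--(iii) of $[E]$ are immediate. So is part (iv) under $[C^\natural]$. Under $[C]$, part (iv) (c) gives
\[
\Delta_{V+tM_n}=\det(\sigma_V+t^2\sigma_{M_n})+O_0(r_n^{\kappa_1})\qquad(t=c,1).
\]
The determinant is monotone on nonnegative matrices and $c^2<1$. Hence $\Delta_{V+M_n}\geq\Delta_{V+cM_n}-e_n$ with $e_n=O_0(r_n^{\kappa_1})$, and
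\[
P[\Delta_{V+M_n}<s_n/2]\leq P[\Delta_{V+cM_n}<s_n]+P[2e_n/s_n>1].
\]
By Markov's inequality the last term is $O(r_n^{p\kappa_1})$ for every $p>1$. Thus $[E]$ (iv) holds with $s_n/2$ in place of $s_n$.
\end{proof}

\subsection{Compactness of the rescaled error}

Define finite signed measures $\nu_n$ on $\bbR^m$ by
\[
\nu_n(f)=r_n^{-1}E\big[\psi_n\big(f(F_1)-f(F_0)\big)\big].
\]
For a finite signed measure $\nu$, we write $\|\nu\|$ for its total variation norm and $\hat\nu(\xi)=\int e^{\tti\xi\cdot y}\,\nu(dy)$.

\begin{lemma}\label{lem:bv}
Under $[E]$,
\begin{equation}\label{eq:bv}
\sup_n\int(1+|y|)^\gamma\,|\nu_n|(dy)<\infty\quad(\gamma\geq0),
\qquad
\sup_{n,j}|\nu_n(\partial_jf)|\leq C\|f\|_\infty\quad(f\in\cals).
\end{equation}
\end{lemma}

\begin{proof}
Integrate \eqref{eq:interp} with $A=\psi_n$ over $\theta\in[0,1]$. By Fourier inversion,
\[
\nu_n(f)=\int_0^1E\big[(\psi_nH_\theta+r_n^{-1}\Lambda\psi_n)(\partial)f(F_\theta)\big]\,d\theta\qquad(f\in\cals).
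\]
The symbol $\psi_nH_\theta$ has degree at most three and is $O_4(1)$. The symbol $\Lambda\psi_n=\psi'(\eta_n)\Lambda\eta_n$ has degree at most one, is $O_3(1)$, and vanishes outside $B_n$. The product of either symbol with $\chi_n$ is zero. Replace $f$ by $\partial^\beta f$ with $|\beta|\leq1$, and apply Lemma \ref{lem:ibp} to each coefficient. We get
\[
|\nu_n(\partial^\beta f)|\leq\sup_\theta E\big[|f(F_\theta)|\,J_\theta\,(1+r_n^{-1}1_{B_n})\big]
\]
for some nonnegative $J_\theta=O_0(1)$ that does not depend on $f$. Since $(1+|F_\theta|)^\gamma J_\theta=O_0(1)$, \eqref{eq:bad} gives
\[
|\nu_n(\partial^\beta f)|\leq C_\gamma\sup_y\,(1+|y|)^{-\gamma}|f(y)| .
\]
The case $\beta=0$ is the first bound in \eqref{eq:bv}, and the case $|\beta|=1$, $\gamma=0$ is the second.
\end{proof}

The next lemma is a form of the compactness theorem for functions of bounded variation. We include the short proof.

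\begin{lemma}\label{lem:compact}
Let $\nu_n$ be any finite signed measures on $\bbR^m$ that satisfy \eqref{eq:bv} and whose Fourier transforms converge pointwise. Then $\nu_n$ has a density $q_n$, and there is an integrable function $q$ such that $\hat q=\lim_n\hat\nu_n$ and
\[
\int(1+|y|)^\gamma\,|q_n(y)-q(y)|\,dy\to0\qquad(\gamma\geq0).
\]
\end{lemma}

\begin{proof}
Let $g_\ep$ be the density of $N(0,\ep^2I_m)$. For $f\in\cals$,
\[
\nu_n(f*g_\ep-f)=\int g_\ep(h)\int_0^1\nu_n\big(h\cdot\nabla f(\cdot+th)\big)\,dt\,dh .
\]
The second bound in \eqref{eq:bv} therefore gives $\|\nu_n*g_\ep-\nu_n\|\leq C'\ep$ for all $n$. In particular $\nu_n$ has a density $q_n$.

Fix $\ep>0$. The function $\nu_n*g_\ep$ is the inverse Fourier transform of $\hat\nu_n(\xi)e^{-\ep^2|\xi|^2/2}$, and $|\hat\nu_n|\leq\sup_k\|\nu_k\|<\infty$. By dominated convergence, $\nu_n*g_\ep$ converges uniformly as $n\to\infty$. Since $\int|y|\,|\nu_n*g_\ep|(y)\,dy$ is bounded in $n$, it also converges in $L^1$. Hence $\limsup_{n,k\to\infty}\|\nu_n-\nu_k\|\leq2C'\ep$.

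As $\ep$ is arbitrary, $q_n$ converges in $L^1$ to some $q$, and $\hat q=\lim_n\hat\nu_n$. By Fatou's lemma, $|q|$ has moments of all orders. Finally,
\[
\Big(\int(1+|y|)^\gamma|q_n-q|\,dy\Big)^2\leq\|q_n-q\|_{L^1}\int(1+|y|)^{2\gamma}(|q_n|+|q|)\,dy\to0 .
\qedhere
\]
\end{proof}

\subsection{The expansion formula}

Write $\mfS=\sum_\alpha c_\alpha(\tti\xi)^\alpha$. The approximating density of \cite{NY} is
\[
p_n(z,x)=E\big[\phi(z;W_\infty,G)\,\delta_x(X_\infty)\big]
+r_n\sum_\alpha(-\partial_z,-\partial_x)^\alpha E\big[c_\alpha\,\phi(z;W_\infty,G)\,\delta_x(X_\infty)\big].
\]
Here $\phi(\cdot;\mu,\Sigma)$ is the normal density and $\delta_x(X_\infty)$ is Watanabe's delta function. Thus $E[A\,\phi(z;W_\infty,G)\,\delta_x(X_\infty)]$ is the density of the measure $f\mapsto E[Af(F_0)]$. We identify it with this measure and take the derivatives in the sense of distributions. They agree with the ordinary derivatives when those exist and are continuous, which is the situation in \cite{NY}. So $p_n$ is the tempered distribution determined by
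\begin{equation}\label{eq:pn}
\hat p_n(\xi)=E[\Psi]+r_nE[\Psi\mfS].
\end{equation}
For $M,\gamma>0$, let $\cale(M,\gamma)$ be the class of measurable functions $f$ on $\bbR^m$ with $|f(z,x)|\leq M(1+|z|+|x|)^\gamma$.

\begin{thm}\label{thm:main}
Assume $[E]$, which holds in particular under $[C]$ and under $[C^\natural]$. Then $p_n$ is an integrable function with absolute moments of all orders, and for all $M,\gamma>0$,
\[
\sup_{f\in\cale(M,\gamma)}\Big|E[f(Z_n,X_n)]-\int_{\bbR^m}f(z,x)\,p_n(z,x)\,dz\,dx\Big|=o(r_n)\qquad(n\to\infty).
\]
\end{thm}

\begin{proof}
Since $0\leq1-\psi_n\leq1_{B_n}$ and $P[B_n]=o(r_n)$, Proposition \ref{prop:pointwise} shows that $\hat\nu_n(\xi)\to E[\Psi\mfS]$ for every $\xi$. By Lemmas \ref{lem:bv} and \ref{lem:compact}, there is a function $q$, with absolute moments of all orders, such that $\hat q=E[\Psi\mfS]$ and
\begin{equation}\label{eq:conv}
\sup_{f\in\cale(M,\gamma)}\Big|\nu_n(f)-\int fq\,dy\Big|\to0 .
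\end{equation}

Lemma \ref{lem:ibp} with $\theta=0$ gives $|E[\psi_n\partial_jf(F_0)]|\leq C\|f\|_\infty$ for $f\in\cals$. Letting $n\to\infty$, we see that the constant sequence equal to the law of $F_0$ satisfies \eqref{eq:bv}. By Lemma \ref{lem:compact}, $F_0$ has a density $p_\infty$. Now \eqref{eq:pn} says that $p_n=p_\infty+r_nq$, which proves the first assertion.

For $f\in\cale(M,\gamma)$, it follows that
\[
E[f(Z_n,X_n)]-\int fp_n\,dy
=E\big[(1-\psi_n)\big(f(F_1)-f(F_0)\big)\big]+r_n\Big(\nu_n(f)-\int fq\,dy\Big).
\]
Uniformly in $f$, the first term on the right is $o(r_n)$ by \eqref{eq:bad}, and the second is $o(r_n)$ by \eqref{eq:conv}.
\end{proof}

\begin{rem}
The case $d_1=0$ has been allowed throughout. With $W_n=W_\infty=0$, Condition $[D]$ of \cite{NY} is Condition $[C^\natural]$ in the form recalled above. Hence Theorem \ref{thm:main} also contains Theorem 7.7 of \cite{NY}, the expansion without a reference variable.
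\end{rem}

\end{document}
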